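\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\sP}{\mathsf P}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\title{Free Stable Laws and the Negativity of Hawking Radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replica wormholes lead to a Schwinger--Dyson equation for the negativity spectrum of Hawking radiation. In the canonical ensemble it has been treated only approximately near the cyclic--pairwise transition. For large radiation subsystems, we reduce every even and odd R\'enyi negativity to one explicit integral, valid at any temperature. In semiclassical JT gravity we prove that the negativity spectrum is a free stable law whose index varies continuously across the transition. We obtain the logarithmic negativity, the partially transposed entropy and the refined R\'enyi-2 negativity with errors that tend to zero. The solution changes the existing picture in two ways. Odd R\'enyi negativities of order $n>3$ have a fifth phase, dominated by an $(n-1)$-boundary wormhole and a disk. The enhanced correction to the refined R\'enyi-2 negativity is half of its published value. The results for the spectrum and the logarithmic negativity also hold beyond the planar approximation.
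\end{abstract}

\section{Introduction}

Replica wormholes account for the Page curve of an evaporating black hole \cite{PSSY,AHMST}. They also control the entanglement between two parts $R_1$, $R_2$ of its radiation, which can be measured by the negativity. Dong, McBride and Weng \cite{DMW} studied this in JT gravity with an end-of-the-world (EOW) brane. They identified disconnected, pairwise, cyclic and anti-cyclic phases, and derived an equation for the resolvent of the partially transposed density matrix.

The hard case of that equation is the cyclic--pairwise transition in the canonical ensemble. There \cite{DMW} approximates the spectrum by two thermal branches with a cutoff, separated by an uncontrolled region. This gives the leading term of the logarithmic negativity at small inverse temperature $\beta$. Dong, Kudler-Flam and Rath \cite{DKR} later obtained the even R\'enyi negativities of general holographic states at the same leading order, using a modified cosmic brane prescription \cite{DKR0}. Neither method resolves the central part of the spectrum. We will see that this part carries a finite fraction of the trace norm, and at one important point half of the purity.

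In this paper we solve the equation with controlled errors. The plan and the results are as follows.

Section~\ref{sec:model} recalls the model. In Section~\ref{sec:exact} we take the dimensions $k_1,k_2$ of $R_1,R_2$ to be large. We then find exact integral formulas for the even and odd negativities of every real order $n>0$, for a general black hole density of states.

In Section~\ref{sec:spectrum} we turn to $\beta\to0$. After a shift and rescaling, the resolvent equation at large $k_2$ becomes
\begin{equation}\label{eq:intro}
zG=1-(iG)^a,\qquad 0<a\le2 .
\end{equation}
This defines the symmetric free stable law of index $a$. The index equals $2$ in the pairwise phase and then decreases continuously as $k_1/k_2$ grows. At finite $k_2$ the law has skewness $1/k_2$.

In Section~\ref{sec:neg} we compute the negativity measures, including constant terms and crossover functions. Table~\ref{tab} shows the values away from the crossovers. For the logarithmic negativity we allow any $k_2$, which includes the triple point of the phase diagram. We find a phase of the odd negativities that is absent from \cite{DMW}. We also show that the $1/\sqrt\beta$ correction to the refined R\'enyi-2 negativity is $-\sqrt{\pi/\beta}$, where \cite{DMW} has $-\sqrt{4\pi/\beta}$. Finally, we determine where and by how much the formula conjectured in \cite{DQW} for the partially transposed entropy fails.

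Section~\ref{sec:disc} discusses the scope of the results. Appendices~\ref{app:scaling}--\ref{app:renyi} prove the asymptotic estimates, and Appendix~\ref{app:finite} includes the non-planar diagrams.

We build on several other works. Flat spectra were solved in \cite{BN,SLKV,KNR}. Leading-order phase diagrams for thermalized states appear in \cite{VKSL}, and transitions in chaotic eigenstates in \cite{MI}. We do not claim the leading $1/\beta$ terms of the even negativities as new. The description by free Poisson variables comes from \cite{BN} for the partial transpose and from \cite{Wang} for the canonical Page curve. Our even formula for $0<n<2$ is a form of the fractional moment identity of Haagerup and M\"oller \cite{HM}. The densities and moments of free stable laws are known \cite{BP,HK}.

\section{The model and its negativities}\label{sec:model}

The radiation has dimension $k=k_1k_2$, and by symmetry we take $k_1\ge k_2$. If $\lambda_i$ are the eigenvalues of the partial transpose $\rho_R^{T_2}$, the R\'enyi negativities are
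\begin{equation}
\cN_n^{\ev}=\sum_i|\lambda_i|^n,\qquad \cN_n^{\od}=\sum_i\sgn(\lambda_i)|\lambda_i|^n .
\end{equation}
The logarithmic negativity, the partially transposed entropy \cite{Tamaoka,DQW} and the refined R\'enyi-2 negativity are
\begin{equation}
\cE=\log\cN_1^{\ev},\qquad S^{T_2}=-\partial_n\cN_n^{\od}\big|_{n=1},\qquad
S^{T_2(2)}=(1-n\partial_n)\log\cN_n^{\ev}\big|_{n=2}.
\end{equation}

The number of black hole states with energy below $s^2/2$ is
\begin{equation}
N(s)=e^{S_0}\int_0^s ds'\rho(s'),\qquad \rho(s)=\frac{s}{2\pi^2}\sinh 2\pi s .
\end{equation}
An $n$-boundary wormhole contributes $Z_n=\int y(s)^n\,dN$. Here $y(s)\propto e^{-\beta s^2/2}|\Gamma(\mu-\frac12+is)|^2$ and $\mu$ is the brane tension. Put $w(s)=y(s)/Z_1$. Our starting point is the result of \cite{DMW} that the planar sum for $R(\lambda)=\Tr(\lambda-\rho_R^{T_2})^{-1}$ obeys
\begin{equation}\label{eq:DMW}
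\lambda R=k+k_2^2\int dN\,\frac{wR(k+wR)}{k^2k_2^2-w^2R^2}.
\end{equation}
Except in Appendix~\ref{app:finite}, all our statements concern the spectrum defined by this equation.

Let $r=k_1/k_2$ and $\eta=1/k_2$. Let $\nu$ be the measure $dN/r$, regarded as a measure on $w$, with moments
\begin{equation}
m_n=\int w^n d\nu=\frac{Z_n}{rZ_1^n}.
\end{equation}
With $z=k_2\lambda$ and $G=R/(kk_2)$, equation \eqref{eq:DMW} reads
\begin{equation}\label{eq:SD}
zG=1+\int d\nu\,\frac{\eta wG+w^2G^2}{1-w^2G^2}.
\end{equation}
So $H=k_2\rho_R^{T_2}$ has free cumulants $m_j$ for even $j$ and $\eta m_j$ for odd $j$. Its normalized spectrum $D_\eta$ is therefore the law of $H_+-H_-$, where $H_\pm$ are free, positive compound Poisson variables with jump measures $\frac12(1\pm\eta)\nu$.

We write $\langle\cdot\rangle_n$ and $\Pr_n$ for averages and probabilities with respect to $w^nd\nu/m_n$. The black hole entropy in this ensemble is
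\begin{equation}\label{eq:Sn}
S^{(n)}=\log(rm_n)-n\langle\log w\rangle_n .
\end{equation}
The symbol $\simeq$ means that the ratio of the two sides tends to one, and $x_+=\max(x,0)$.

\section{Exact negativities from the resolvent equation}\label{sec:exact}

In this section we send $k_2\to\infty$ at fixed $r$ and $\beta$. This is the order of limits used for the cyclic--pairwise transition in \cite{DMW}. We assume only that $\nu$ has bounded support, total mass greater than one, and $m_n<\infty$ for all $n>0$.

\subsection{R\'enyi negativities}

Define
\begin{equation}
\Phi(t)=\int d\nu\,\frac{w^2t^2}{1+w^2t^2},\qquad
\Psi(t)=\int d\nu\,\frac{wt}{1+w^2t^2},\qquad
h_n(u)=\frac{1-(1-u)_+^{n+1}}{n+1}.
\end{equation}
The function $\Phi$ is strictly increasing, so there is a unique $t_*$ with $\Phi(t_*)=1$. We claim that for every $n>0$,
\begin{align}
\cN_n^{\ev}&\simeq rk_2^{2-n}A_n,&
A_n&=\frac2\pi\sin\frac{\pi n}2\ \Pf\!\int_0^\infty\frac{dt}{t^{n+1}}\,h_n(\Phi(t)),\label{eq:A}\\
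\cN_n^{\od}&\simeq rk_2^{1-n}B_n,&
B_n&=\frac2\pi\cos\frac{\pi n}2\ \Pf\!\int_0^\infty\frac{dt}{t^{n+1}}\,(1-\Phi(t))_+^n\,\Psi(t).\label{eq:B}
\end{align}
The integrals converge for $n<2$ and $n<1$ respectively. For larger $n$, $\Pf$ denotes the finite part. To compute it, subtract a Taylor polynomial $\sum_lF_lt^l$ from the numerator on an interval $(0,t_0)$, and add back $\sum_lF_lt_0^{l-n}/(l-n)$. The trigonometric factors cancel the poles.

To derive these formulas, we evaluate \eqref{eq:SD} on the imaginary axis. With $z=iy$ and $G=-it$ it becomes
\begin{equation}
y=Y(t)-i\eta\,\frac{\Psi(t)}t,\qquad Y(t)=\frac{1-\Phi(t)}t .
\end{equation}
The function $Y$ maps $(0,t_*]$ onto $[0,\infty)$, and $Y'<0$ on this interval, including at $t_*$. By the implicit function theorem, $t$ is analytic in $(y,\eta)$ near $[0,\infty]\times\{0\}$, with $1/y$ as the coordinate at infinity. This branch is the physical one, because it is so at large $y$. Let $t$ now denote the solution of $y=Y(t)$. Taking imaginary and real parts of $G$ gives
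\begin{equation}\label{eq:ReIm}
\int\frac{x^2\,dD_\eta}{x^2+y^2}=\Phi(t)+O(\eta),\qquad
\frac1\eta\int\frac{x\,dD_\eta}{x^2+y^2}=-\frac{\Psi(t)}{tY'(t)}+O(\eta).
\end{equation}
We combine these with the elementary integrals
\begin{equation}\label{eq:mellin}
|x|^n=\frac2\pi\sin\frac{\pi n}2\int_0^\infty\frac{x^2y^{n-1}dy}{x^2+y^2},\qquad
\sgn(x)|x|^n=\frac2\pi\cos\frac{\pi n}2\int_0^\infty\frac{xy^ndy}{x^2+y^2},
\end{equation}
valid for $0<n<2$ and $0<n<1$ respectively. In the odd case, the substitution $y=Y(t)$ gives \eqref{eq:B}. In the even case, two integrations by parts give
\begin{equation}
\int_0^\infty y^{n-1}\Phi\,dy=\frac1n\int_0^{t_*}\frac{(1-\Phi)^n}{t^n}\,\Phi'\,dt=\int_0^\infty\frac{dt}{t^{n+1}}\,h_n(\Phi),
\end{equation}
which is \eqref{eq:A}.

The limits in \eqref{eq:ReIm} are uniform for bounded $y\geq0$ and in a complex neighbourhood of $1/y=0$. Hence the continuations in $n$, obtained by subtracting Taylor terms in $1/y$, converge locally uniformly on $\mathrm{Re}\,n>0$. This proves the claim for all $n>0$ and allows us to differentiate in $n$.

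As a check, the poles at $n=4$ and $n=5$ give
\begin{equation}\label{eq:check}
A_4=m_4+2m_2^2,\qquad B_5=m_5+5m_1m_4+5m_2m_3+10m_1m_2^2 .
\end{equation}
These are the sums over non-crossing partitions with no odd block and with one odd block.

\subsection{Entropies}

By \eqref{eq:mellin}, replacing the numerators in \eqref{eq:A} and \eqref{eq:B} by $\Phi$ and $\Psi$ gives $m_n$ in both cases. After subtracting these terms, the integrals converge near $n=2$ and $n=1$, where the trigonometric factors vanish. Thus
\begin{equation}
\partial_n(A_n-m_n)\big|_{n=2}=\int_0^\infty\frac{dt}{t^3}\,[\Phi-h_2(\Phi)],\qquad
\partial_n(B_n-m_n)\big|_{n=1}=\int_0^\infty\frac{dt}{t^2}\,\min(\Phi,1)\Psi .
\end{equation}
Put $Q_n(t)=\langle(1+w^2t^2)^{-1}\rangle_n$, so that $\Psi=m_1tQ_1$ and $\Phi=m_2t^2Q_2$. The range $t>t_*$ can be integrated explicitly. Up to terms that vanish as $k_2\to\infty$, we obtain
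\begin{align}
S^{T_2}&=\log k_2+S^{(1)}-\frac12\Big\langle\log\Big(1+\frac1{w^2t_*^2}\Big)\Big\rangle_1-\int_0^{t_*}\frac{dt}t\,\Phi\,Q_1,\label{eq:ST}\\
S^{T_2(2)}&=2\log k_2+S^{(2)}-\Big\langle\log\Big(1+\frac1{w^2t_*^2}\Big)\Big\rangle_2
-2\int_0^{t_*}\frac{dt}t\Big(\Phi-\frac{\Phi^2}3\Big)Q_2+\frac{Q_2(t_*)}3 .\label{eq:ST2}
\end{align}
In each line the first two terms are the contribution of the cyclic geometry. The remaining terms resum the other planar geometries.

\section{Negativity spectrum in the semiclassical limit}\label{sec:spectrum}

\subsection{Scales}

From now on we take $\mu\to\infty$ and normalize $y(s)=e^{-\beta s^2/2}$, so that
\begin{equation}\label{eq:Z}
Z_n=\frac{e^{S_0+2\pi^2/(n\beta)}}{\sqrt{2\pi}\,(n\beta)^{3/2}},\qquad
S^{(n)}=S_0+\frac{4\pi^2}{n\beta}-\frac32\log(n\beta)+\frac32-\frac12\log2\pi .
\end{equation}
Following \cite{DMW}, define $s_k$ by $N(s_k)=r$. We also set
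\begin{equation}
w_k=w(s_k),\qquad \alpha=\frac{2\pi}{\beta s_k},\qquad
L_n=\frac{2\pi}{\sqrt{n\beta}},\qquad \xi_n=\sqrt{n\beta}\,s_k-L_n .
\end{equation}
A \emph{semiclassical sequence} is a sequence of parameters with $\beta\to0$ and $\alpha\to\alpha_0\in(0,\infty]$. We write $a=\min(\alpha_0,2)$. Every sequence with $\beta\to0$ and $s_k=O(1/\beta)$ has such a subsequence. We impose no rate on $\alpha\to\alpha_0$, so the crossovers are included.

Let $\varphi$ and $\sP$ be the standard normal density and distribution function. Under $\Pr_n$, the variable $\zeta=\sqrt{n\beta}\,s-L_n$ has the exact density
\begin{equation}\label{eq:gauss}
(1+\zeta/L_n)\,(1-e^{-4\pi s})\,\varphi(\zeta),\qquad s>0 .
\end{equation}
It follows that $\Pr_n(s<s_k)\simeq\sP(\xi_n)$ if $\alpha_0\le n$, and $\Pr_n(s>s_k)\simeq\sP(-\xi_n)$ if $\alpha_0\ge n$. For $\alpha_0<\infty$ we have $r\simeq e^{S_0}\rho(s_k)/2\pi$, and \eqref{eq:gauss} at $s=s_k$ gives
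\begin{equation}\label{eq:wk}
w_k^n\simeq m_n\,\frac{n\,\varphi(\xi_n)}{\alpha L_n}.
\end{equation}
Lemma~\ref{lem:scaling} of Appendix~\ref{app:scaling} shows that $\Phi(t_*v)\to v^a$, and that
\begin{equation}\label{eq:tstar}
\frac1{t_*}\simeq
\begin{cases}c_a^{1/a}\,w_k,&\alpha_0<2,\\[2pt] \sqrt{m_2\,\sP(-\xi_2)},&\alpha_0\ge2,\end{cases}
\qquad\quad c_a=\frac{\pi a/2}{\sin(\pi a/2)} .
\end{equation}

\subsection{The free stable law}

Here $k_2$ is arbitrary, and we suppose only that $\eta\to\eta_0\in[0,1]$. Measure eigenvalues by
\begin{equation}\label{eq:x}
x=k_2t_*(\lambda-\lambda_0),\qquad \lambda_0=Q_1(t_*)/k .
\end{equation}
These are the eigenvalues of $t_*H-\eta\Psi(t_*)$. Let $\hat\nu$ place the measures $\frac12(1\pm\eta)\nu$ at $x=\pm t_*w$. By \eqref{eq:SD}, the Cauchy transform of the rescaled spectrum satisfies
\begin{equation}\label{eq:LK}
z=\frac1G+\int\frac{G+x}{1-xG}\,d\sigma(x),\qquad d\sigma=\frac{x^2}{1+x^2}\,d\hat\nu .
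\end{equation}
This is the free L\'evy--Khintchine formula. Each finite measure $\sigma$ determines a probability law through \eqref{eq:LK}, and weak convergence of $\sigma$ implies weak convergence of that law \cite{BP,BT}.

Our $\sigma$ has total mass $\Phi(t_*)=1$, and Lemma~\ref{lem:scaling}(ii) gives its limit away from the origin. For $a=2$ that limit is zero, so $\sigma\to\delta_0$. For $a<2$ it is
\begin{equation}\label{eq:sigma}
d\sigma=\frac a{2c_a}\,(1+\eta_0\sgn x)\,\frac{|x|^{1-a}}{1+x^2}\,dx .
\end{equation}
This already has mass one, so no mass collects at the origin. The corresponding jump density is proportional to $(1+\eta_0\sgn x)|x|^{-1-a}$. We have therefore shown the following.

\begin{quote}
\emph{The distribution of \eqref{eq:x} converges to the standard semicircle if $\alpha_0\ge2$. If $\alpha_0<2$, it converges to the free stable law of index $\alpha_0$ and skewness $\eta_0$ given by \eqref{eq:LK} and \eqref{eq:sigma}.}
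\end{quote}

For $\eta_0=0$ we call the limit $\cD_a$. Since $\Phi(t_*v)\to v^a$, it obeys \eqref{eq:intro}. Setting $iG=\varrho e^{i\theta}$ and requiring $z$ to be real gives Biane's parametrization \cite{BP} of the density:
\begin{equation}
\varrho^a=\frac{\cos\theta}{\cos((a-1)\theta)},\qquad
x=\frac{\sin a\theta}{\varrho\cos((a-1)\theta)},\qquad
\frac{d\cD_a}{dx}=\frac{\varrho\cos\theta}\pi,\qquad|\theta|<\frac\pi2 .
\end{equation}
The density at the centre is $1/\pi$ for every $a$, so there is no gap between the two thermal branches of \cite{DMW}. Those branches match onto the power-law tails of $\cD_a$. The case $k_2=1$ gives the ordinary entanglement spectrum of \cite{PSSY} through the Page transition, which is a totally skewed free stable law when $\alpha_0<2$.

The index has a geometric meaning. The integral for $Z_n$ peaks at $s=2\pi/(n\beta)$, and this equals $s_k$ when $n=\alpha$. Equation \eqref{eq:intro} thus has the form of a Schwinger--Dyson equation with a single vertex, a wormhole with a non-integer number $a$ of boundaries.

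\section{Negativities near phase transitions}\label{sec:neg}

\begin{table}
\centering\small\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|c||c|c|c|}\hline
&$\alpha_0>2$&$1<\alpha_0<2$&$\alpha_0<1$\\\hline
$\cE$&$\frac12\log\frac{kZ_2}{Z_1^2}+\log\frac8{3\pi}$&$\log(k_1w_k)+\log\frac{2a^2c_a^{1/a}}{\pi(a-1)(2a-1)}$&$\log k_2$\\
$S^{T_2}$&$\frac12\log\frac{kZ_1^2}{Z_2}-\frac12$&$\log\frac{k_2}{w_k}-\frac{1+\log c_a}a$&$\log k_2+S^{(1)}$\\
$S^{T_2(2)}$&$\log k-\frac12$&$2\log k_2+S^{(2)}$&$2\log k_2+S^{(2)}$\\\hline
\end{tabular}
\caption{Negativity measures at large $k_2$, up to $o(1)$ as $\beta\to0$. The crossovers are given by \eqref{eq:E} and \eqref{eq:Sigma}, with $t_*$ from \eqref{eq:tstar}.}\label{tab}
\end{table}

\subsection{Logarithmic negativity}

For arbitrary $k_2\ge1$, Lemma~\ref{lem:E} of Appendix~\ref{app:E} gives
\begin{equation}\label{eq:E}
\cE=o(1)+\begin{cases}
\log\big[1+(k_2-1)\sP(\xi_1)\big],&\alpha_0\le1,\\[4pt]
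\displaystyle\log\int\Big|1+\frac{k_1}{t_*}\,x\Big|\,d\cD_a(x),&\alpha_0>1 .
\end{cases}
\end{equation}
For $\alpha_0>2$ this is the semicircle result of \cite{DMW} for the disconnected--pairwise transition. The formula also covers the region where the disconnected, pairwise and cyclic phases meet.

At large $k_2$ we only need $\int|x|\,d\cD_a=2a^2/[\pi(a-1)(2a-1)]$, which is the case $n=1$ of \eqref{eq:K} below. This gives the first row of Table~\ref{tab}. At the point $s_k=3\pi/(2\beta)$ considered in \cite{DMW}, the index is $a=4/3$, and \eqref{eq:wk} gives
\begin{equation}
\cE=\log k_2-\frac{\pi^2}{8\beta}+\frac12\log\beta+
\log\left[\frac{24}{5\pi(2\pi)^{3/2}}\Big(\frac{4\pi}{3\sqrt3}\Big)^{3/4}\right]+o(1).
\end{equation}
The first two terms are those of \cite{DMW}.

\subsection{R\'enyi negativities and a fifth phase}

In the rest of this section $k_2\to\infty$ is taken first. For $0<n<2$, Lemma~\ref{lem:low} of Appendix~\ref{app:renyi} gives
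\begin{equation}\label{eq:K}
A_n\simeq\begin{cases}m_n\sP(\xi_n),&\alpha_0\le n,\\ K_n(a)\,t_*^{-n},&\alpha_0>n,\end{cases}
\qquad K_n(a)=\frac{2\sin\frac{\pi n}2}{\pi n}\,\frac{\Gamma(1-\frac na)\Gamma(n+1)}{\Gamma(n+2-\frac na)} .
\end{equation}
Here $K_n(a)$ is the $n$th absolute moment of $\cD_a$. In particular, $K_n(2)$ is the continued Catalan number $C_{n/2}=\Gamma(n+1)/[\Gamma(\frac n2+1)\Gamma(\frac n2+2)]$.

At higher orders, Lemma~\ref{lem:high} shows that
\begin{align}
\cN_n^{\ev}&\simeq\frac{Z_n}{k_2^{n-2}Z_1^n}+\frac{C_{n/2}\,Z_2^{n/2}}{k^{n/2-1}Z_1^n},&&n>2,\label{eq:even}\\
\cN_n^{\od}&\simeq\frac{Z_n}{k_2^{n-1}Z_1^n}+\frac nk\,\cN_{n-1}^{\ev},&&n>1.\label{eq:odd}
\end{align}
The relative errors are $O(e^{-c/\beta})$ with $c=c(n)>0$, uniformly in $k_1/k_2$. So only the cyclic and pairwise geometries compete in an even negativity of order $n>2$.

The odd case is different. For $n>3$, inserting \eqref{eq:even} into \eqref{eq:odd} gives three terms:
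\begin{equation}\label{eq:three}
Z_1^n\,\cN_n^{\od}\simeq\frac{Z_n}{k_2^{n-1}}+\frac{n\,Z_1Z_{n-1}}{k\,k_2^{n-3}}+\frac{n\,C_{(n-1)/2}\,Z_1Z_2^{(n-1)/2}}{k^{(n-1)/2}} .
\end{equation}
For odd integer $n$, the middle term comes from the $n$ geometries in which one boundary is filled by a disk and the others are joined cyclically. These geometries break the replica symmetry. Using \eqref{eq:Z} and $\log r=S_0+2\pi s_k+O(\log\beta)$, we find that they dominate when
\begin{equation}\label{eq:window}
\frac12+\frac1{n-1}<\frac{\beta s_k}\pi<1+\frac1{n(n-1)} .
\end{equation}
For $n=5$ the range is $3/4<\beta s_k/\pi<21/20$, which can be checked directly from \eqref{eq:check}.

This fifth phase has width of order $1/\beta$ in $\log(k_1/k_2)$, so it is invisible if one sets $Z_n\sim e^{S_0}$. Ref.~\cite{DMW} places a direct pairwise--cyclic transition at $\beta s_k/\pi=\frac12+\frac2n$. For $n>3$ that point lies inside \eqref{eq:window}. The middle term of \eqref{eq:three} exceeds both others there by the factor
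\begin{equation}
\exp\left[\frac{\pi^2}\beta\,\frac{(n-2)(n-3)}{n(n-1)}+O(\log\beta)\right].
\end{equation}
The single transition is thus replaced by two.

\subsection{Partially transposed entropy and refined R\'enyi-2 negativity}

Put $\ell=-\log w$, $\ell_k=-\log w_k$, $\ell_*=\log t_*$ and $p_n=\Pr_n(\ell>\ell_*)$. By \eqref{eq:gauss}, the density of $\ell$ is uniformly $O(\sqrt\beta)$. Hence
\begin{equation}
\tfrac12\big\langle\log(1+e^{2(\ell-\ell_*)})\big\rangle_n=\langle(\ell-\ell_*)_+\rangle_n+o(1),\qquad Q_n(t_*v)=p_n+o(1)
\end{equation}
for fixed $v$. Lemma~\ref{lem:scaling}(i) justifies dominated convergence in \eqref{eq:ST} and \eqref{eq:ST2}. The terms containing $Q_1$ become $-p_1/a$. Those containing $Q_2$ become $-p_2(5-a)/(3a)$. This is $-p_2/a+o(1)$, since either $a=2$ or $p_2\to0$. Writing $\Sigma_1=S^{T_2}$ and $\Sigma_2=S^{T_2(2)}$, we obtain along every semiclassical sequence
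\begin{equation}\label{eq:Sigma}
\Sigma_n=n\log k_2+S^{(n)}-n\langle(\ell-\ell_*)_+\rangle_n-\frac{p_n}a+o(1),\qquad n=1,2 .
\end{equation}

By Lemma~\ref{lem:scaling}, $\ell_*=\ell_k+O(1)$ if $\alpha_0<2$, and $\ell_*\le\ell_k$ if $2\le\alpha_0<\infty$. Also, $\ell_*$ increases with $s_k$. So for $\alpha_0\ne n$, the point $\ell_*$ lies at a distance at least of order $1/\beta$ from the peak of $\Pr_n$. It is above the peak if $\alpha_0<n$ and below it if $\alpha_0>n$. With \eqref{eq:Sn} and \eqref{eq:tstar}, this gives the last two rows of Table~\ref{tab}.

In the crossover we hold $\xi=\xi_n$ fixed, and $n(\ell-\ell_k)=L_n(\zeta-\xi)+\frac12(\zeta^2-\xi^2)$. We average this over $\zeta>\xi$ using \eqref{eq:gauss}. Replacing $\ell_k$ by $\ell_*$ then adds $n(\ell_k-\ell_*)\sP(-\xi)+o(1)$, where $\ell_k-\ell_*=O(\log\beta)$ is given by \eqref{eq:wk} and \eqref{eq:tstar}. The result is
\begin{gather}
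\Sigma_n=n\log k_2+S^{(n)}-\Big(L_n+\frac\xi2\Big)\big[\varphi(\xi)-\xi\sP(-\xi)\big]-\sP(-\xi)\,\Delta_n+o(1),\\
\Delta_1=\frac52+\log\frac\pi2,\qquad \Delta_2=2+\log\frac{L_2\sP(-\xi)}{\varphi(\xi)} .\nonumber
\end{gather}
At the centres of the two crossovers, $s_k=2\pi/\beta$ and $s_k=\pi/\beta$ respectively,
\begin{align}
S^{T_2}&=\log k_2+S^{(1)}-\sqrt{\frac{2\pi}\beta}-\frac54-\frac12\log\frac\pi2+o(1),\\
S^{T_2(2)}&=2\log k_2+S^{(2)}-\sqrt{\frac\pi\beta}-\frac14\log\frac{\pi^3}\beta-1+o(1).\label{eq:half}
\end{align}

The first square root agrees with \cite{DMW}, but the second is half of the value found there. The reason is that the cutoff spectrum of \cite{DMW} accounts for only half of $\Tr(\rho_R^{T_2})^2$ at this point. That deficit is noted in \cite{DMW} and treated as an $O(1)$ effect. However, the missing half sits in the central part of the spectrum, at $\ell\approx\ell_k$, where it produces no shift of order $1/\sqrt\beta$. Omitting it doubles the weight of the half that does produce a shift.

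Finally, consider the conjecture $S^{T_2}=\frac12(S_{R_1}+S_{R_2}+S_{R_1R_2})$ of \cite{DQW}. At leading order the island formula \cite{PSSY} gives $S_{R_2}=\log k_2$, $S_{R_1R_2}=S^{(1)}$ and $S_{R_1}=\min(\log k_1,\log k_2+S^{(1)})$. Comparing with \eqref{eq:Sigma},
\begin{equation}
S^{T_2}-\tfrac12(S_{R_1}+S_{R_2}+S_{R_1R_2})=-\frac{2\pi^2}\beta\,\frac{(a-1)_+}{a^2}+o(1/\beta).
\end{equation}
This makes precise the tension noticed in \cite{DMW}. In this model the conjecture holds at order $1/\beta$ if and only if $\alpha_0\le1$.

\section{Discussion}\label{sec:disc}

In the canonical ensemble, the passage from the pairwise to the cyclic phase runs through a one-parameter family of spectra. An even negativity of order $n<2$ is determined by the stable law when $a>n$. When $a\le n$, the $n$th moment of that law diverges and the thermal tails take over. This explains why the transition points depend on the R\'enyi index.

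Three restrictions should be kept in mind. The semiclassical constants assume $\mu\to\infty$, although Section~\ref{sec:exact} does not. The R\'enyi negativities and the two entropies were obtained from the planar equation with $k_2\to\infty$ taken first. Only for the spectrum and $\cE$ have we treated all $k_2$ and controlled the non-planar diagrams.

Lemma~\ref{lem:scaling} rests on concavity of the entropy and on a large heat capacity. We therefore expect the same laws for other thermodynamically stable black holes. In that case $\alpha\beta$ should be the microcanonical inverse temperature at the energy below which there are $k_1/k_2$ states. It remains open to allow non-flat spectra on $R_1$ and $R_2$ as well, and to find a cosmic brane derivation of \eqref{eq:odd}.

\appendix

\section{Scaling of the thermal weights}\label{app:scaling}

\begin{lemma}\label{lem:scaling}
Along a semiclassical sequence, \eqref{eq:tstar} holds, and:
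\begin{enumerate}
\item[(i)] $\Phi(t_*v)\to v^a$. Moreover, $\Phi(t_*v)\le v^{a'}$ for all $v>0$, with exponents $a'\to a$.
\item[(ii)] For $x>0$, $\nu(w>x/t_*)$ tends to $x^{-a}/c_a$ if $a<2$ and to $0$ if $a=2$.
\item[(iii)] If $\alpha_0\le n$, then $\int_{w>w_k}w^nd\nu\simeq m_n\sP(\xi_n)\gg w_k^n$.
\item[(iv)] If $2\le\alpha_0<\infty$, then $t_*w_k\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density of states in $E=s^2/2$ is proportional to $\sinh(2\pi\sqrt{2E})$, which is log-concave, and $\log w$ is linear in $E$. Convolution preserves log-concavity. Convolving with a step function shows that $T(x)=\nu(w>xw_k)$ is log-concave in $\log x$. Convolving with a logistic function shows that $\Phi$ is log-concave in $\log t$.

Suppose first that $\alpha_0<\infty$. We have $T(x)=N(s)/N(s_k)$, where $\beta(s^2-s_k^2)/2=-\log x$. For fixed $x$ this gives $2\pi(s-s_k)\to-\alpha_0\log x$, so $T(x)\to x^{-\alpha_0}$. A concave function lies below its tangents, and its slopes converge when it converges to a linear function. Since $T(1)=1$, we get $T(x)\le x^{-\alpha'}$ for all $x$, with $\alpha'\to\alpha_0$.

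If $\alpha_0<2$, dominated convergence gives
\[
\Phi(v/w_k)=\int_0^\infty T(x)\,\frac{2xv^2\,dx}{(1+x^2v^2)^2}\to c_av^a .
\]
This yields \eqref{eq:tstar}, (ii) and the limit in (i).

If $2\le\alpha_0<\infty$, put $\omega^2=\int_{w<w_k}w^2d\nu\simeq m_2\sP(-\xi_2)$. By Fatou's lemma,
\[
\omega^2/w_k^2=\int_0^12xT(x)\,dx-1\to\infty .
\]
So the states with $w<w_k$ contribute $v^2+o(1)$ to $\Phi(v/\omega)$. By the bound on $T$, the remaining states contribute $o(1)$, and $\nu(w>x\omega)\to0$. The same conclusions follow with $t_*\simeq1/\omega$, and so does (iv).

If $\alpha_0=\infty$, then $m_4/m_2^2=rZ_4/Z_2^2\to0$ by \eqref{eq:Z}. The conclusions now follow from $m_2t^2-m_4t^4\le\Phi(t)\le m_2t^2$ and $\nu(w>u)\le m_4/u^4$.

In all cases the inequality in (i) is the tangent bound at $t_*$. The first relation in (iii) follows from \eqref{eq:gauss}. The second is Fatou's lemma applied to $\int_1^\infty x^{n-1}T(x)\,dx$.
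\end{proof}

\section{The logarithmic negativity for arbitrary $k_2$}\label{app:E}

\begin{lemma}\label{lem:E}
Equation \eqref{eq:E} holds along every semiclassical sequence, however $k_2\ge1$ varies.
\end{lemma}

\begin{proof}
We use the normalized trace $\tr$ and its norms, so $e^{\cE}=k_1\|H\|_1$. By passing to a subsequence, assume $\eta\to\eta_0$. Fix a large $U$ and put $u=U/t_*$. Split $H=H_>+H_<$ into the contributions of the weights above and below $u$. Write $\delta=\nu(w>u)$ and $M=\int_{w>u}w\,d\nu$. Lemma~\ref{lem:scaling}(i) gives
\begin{equation}\label{eq:tail}
\nu(w>x/t_*)\le2\Phi(t_*/x)\le2x^{-a'},
\end{equation}
so $\delta$ is small for large $U$. We need two facts.
\begin{enumerate}
\item[(a)] $H_<$ has mean $b=\eta(m_1-M)$ and variance $\int_{w\le u}w^2d\nu\le(1+U^2)/t_*^2$.
\item[(b)] $H_>$ is supported on a projection of trace at most $\delta$, and $(1-\delta)M\le\|H_>\|_1\le M$.
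\end{enumerate}
The bound in (a) follows from $\Phi(t_*)=1$. For (b), write $H_>=J_+-J_-$ with $J_\pm$ free, positive and compound Poisson. Their support projections $P_\pm$ have traces $\frac12(1\pm\eta)\delta$, and $\tr J_++\tr J_-=M$. The upper bound is the triangle inequality. For the lower bound, $\|P_+-P_-\|_\infty\le1$, and freeness gives
\[
\tr[(P_+-P_-)H_>]=(1-\tr P_-)\tr J_++(1-\tr P_+)\tr J_-\ge(1-\delta)M .
\]

Let $\alpha_0\le1$. Moving the cut from $w_k$ to $u$ changes $M$ by $O(w_k)$, so $M\simeq m_1\sP(\xi_1)\gg1/t_*$ by Lemma~\ref{lem:scaling}(iii). By (a), replacing $H_<$ with $b$ changes $\|H\|_1$ by $o(M)$. By the support bound in (b), $\|H_>+b\|_1=\|H_>\|_1+b(1+O(\delta))$. Now $k_1(M+b)=1+(k_2-1)M/m_1$. Taking $U\to\infty$ after $\beta\to0$ proves the first case.

Let $\alpha_0>1$. Then \eqref{eq:tail} gives $t_*M=O(U^{1-a'})$. The centred variable $W=t_*(H-\eta m_1)$ satisfies, for every $K>0$,
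\[
\tr(|W|-K)_+\le2t_*M+(1+U^2)/K ,
\]
so it is uniformly integrable. Its law therefore converges in the Wasserstein-1 distance to the mean-zero translate of the limit in Section~\ref{sec:spectrum}. We have $e^{\cE}=\|1+\gamma W\|_1$ with $\gamma=k_1/t_*$. This is at least $\max(1,\gamma\|W\|_1-1)$, so the $o(\gamma)$ error from replacing $W$ by its limit is relatively small.

If $\eta_0=0$, the limit is $\cD_a$ and we are done. If $\eta_0>0$, then $\gamma=k_2r/t_*\to0$ by \eqref{eq:Z}, \eqref{eq:wk} and \eqref{eq:tstar}. Both sides of \eqref{eq:E} then tend to zero.
\end{proof}

\section{Asymptotics of the R\'enyi negativities}\label{app:renyi}

\begin{lemma}\label{lem:low}
Equation \eqref{eq:K} holds for $0<n<2$.
\end{lemma}

\begin{proof}
If $\alpha_0>n$, put $t=t_*v$ in \eqref{eq:A}. Since $h_n(\Phi)\le\min(\Phi,1)$, Lemma~\ref{lem:scaling}(i) lets us replace $\Phi$ by $v^a$. The integral becomes $n^{-1}t_*^{-n}\int_0^1u^{-n/a}(1-u)^ndu$, which gives $K_n(a)$.

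If $\alpha_0\le n$, split the integral at $t=\epsilon/w_k$ with $\epsilon$ small and fixed. The upper range contributes $O(w_k^n)$. In the lower range, $h_n(\Phi)=\Phi\,(1+O(\epsilon^a))$. The states with $w<w_k$ contribute at most $2\Phi(1/w_k)w_k^2t^2$ to $\Phi$, hence $O(w_k^n)$ to the integral. The states with $w>w_k$ have total mass one, so their integral can be extended to $t=\infty$ at a cost $O(w_k^n)$. By \eqref{eq:mellin} they then give $\int_{w>w_k}w^nd\nu$. Apply Lemma~\ref{lem:scaling}(iii) and let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:high}
For fixed real $n$ there is $c>0$ such that, with $\varepsilon=e^{-c/\beta}$ and uniformly in $r$,
\begin{align*}
A_n&=(m_n+C_{n/2}\,m_2^{n/2})(1+O(\varepsilon)),&&n>2,\\
B_n&=(m_n+n\,m_1A_{n-1})(1+O(\varepsilon)),&&n>1 .
\end{align*}
\end{lemma}

\begin{proof}
We use three observations. First, \eqref{eq:Z} and the strict convexity of $1/n$ imply
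\begin{equation}\label{eq:convex}
m_j=O(\varepsilon)\,m_i^{1-\theta}m_l^\theta\qquad\text{for fixed } 0<i<j<l,\quad j=(1-\theta)i+\theta l .
\end{equation}
This is independent of $r$ and invariant under rescaling $w$. We use it for finitely many triples.

Second, for any real $j>0$, each of $\Phi$ and $\Psi$ differs by at most $m_jt^j$ from the sum of its Taylor terms $\pm m_lt^l$ with $l<j$. This follows from $u^{l+2}/(1+u^2)\le u^j$ for $l\le j\le l+2$.

Third, let $F$ be a function with the following two properties, for some fixed $t_0$:
\begin{itemize}
\item for $t\le t_0$, it is a polynomial with $O(\kappa)$ coefficients plus $O(\kappa t^{p})$, with $p>n$;
\item for $t\ge t_0$, it is $O(\kappa t^{p'})$, with $p'<n$.
\end{itemize}
If the polynomial is even, then inserting $F$ as the numerator in \eqref{eq:A} gives $O(\kappa)$, by the definition of $\Pf$. If it is odd, the same holds for \eqref{eq:B}.

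\emph{Even case.} Rescale $w$ so that $m_2^{n/2}+m_n=1$. Then $m_j=O(\varepsilon)$ for $2<j<n$. Let $g(u)=h_n(u)-u$. It is 1-Lipschitz on $u\geq0$ and analytic for $|u|<1$, with $g'(u)=O(u)$. We write
\[
h_n(\Phi)=\Phi+h_n(m_2t^2)-m_2t^2+F,\qquad F=g(\Phi)-g(m_2t^2).
\]
In \eqref{eq:A} the first three terms give $m_n$, $C_{n/2}m_2^{n/2}$ and $0$. Choose $\max(2,n-2)<j<n$. Then $\Phi-m_2t^2$ is an even polynomial with $O(\varepsilon)$ coefficients plus $O(\varepsilon t^j)$. Since $g'(u)=O(u)$, on $t\le\frac12$ the function $F$ is such a polynomial plus $O(\varepsilon t^{j+2})$. For $t\ge\frac12$, we have $|F|\le m_{j'}t^{j'}$ with $2<j'<\min(4,n)$. So $F$ contributes $O(\varepsilon)$.

\emph{Odd case.} Put $V_1=nh_{n-1}(\Phi)=1-(1-\Phi)_+^n$ and $V_2=m_1t-\Psi$. Then
\[
(1-\Phi)_+^n\Psi=\Psi-m_1tV_1+V_1V_2 .
\]
In \eqref{eq:B} the first two terms give exactly $m_n$ and $nm_1A_{n-1}$. Rescale $w$ so that $A_{n-1}=1$, and let $\kappa=\varepsilon(m_1+m_n)$. By \eqref{eq:convex}, $m_j=O(\kappa)$ for $1<j<n$. We must show that $V_1V_2$ contributes $O(\kappa)$.

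Choose $1<j'<\min(3,n)$. Then $0\le V_1\le1$ and $V_2=O(\kappa t^{j'})$, which handles large $t$. If $n\le3$, we also have $V_1=O(t^{n-1})$. For $n<3$ this follows from $A_{n-1}=1$ and the monotonicity of $V_1$. For $n=3$ it follows from $V_1\le3m_2t^2=3t^2$. So $V_1V_2=O(\kappa t^{n-1+j'})$, and the exponent exceeds $n$.

If $n>3$, the even case shows that $m_2$ and $m_{n-1}$ are $O(1)$. For small $t$, $V_1$ is then an even polynomial starting at $t^2$, with bounded coefficients, plus $O(t^{n-1})$. Choose $\max(3,n-2)<j<n$. Then $V_2$ is an odd polynomial starting at $t^3$, with $O(\kappa)$ coefficients, plus $O(\kappa t^j)$. The product has remainder $O(\kappa t^{j+2})$, as required.
\end{proof}

\section{Beyond the planar approximation}\label{app:finite}

The sum over all permutations in \cite{DMW}, planar or not, is the Wick expansion of a Gaussian ensemble of the type introduced in \cite{PSSY}. We discretize the spectrum by $N(s_j)=j$ and take
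\begin{equation}\label{eq:ens}
\rho_R=\frac1k\sum_{j\ge1}w_j\,\psi_j\psi_j^\dagger,\qquad w_j=w(s_j).
\end{equation}
The $\psi_j$ are independent standard complex Gaussian vectors in $\mathbb C^{k_1}\otimes\mathbb C^{k_2}$.

\begin{lemma}
Let $S_0\ge0$, $k_1$ and $k_2$ vary along a semiclassical sequence with $r\to\infty$ and $\eta\to\eta_0$. For the ensemble \eqref{eq:ens}, the spectral limit of Section~\ref{sec:spectrum} and equation \eqref{eq:E} hold in probability.
\end{lemma}

In particular, $S_0$, $\log k_1$, $\log k_2$ and $1/\beta$ may all be of the same order.

\begin{proof}
Discretization lowers each tail $\nu(w>u)$ by at most $1/r$. It therefore preserves \eqref{eq:tail} and the limit of $\sigma$, and changes $\Psi(t_*)$ by $O(1/r)$. It changes $m_1$ and $M$ by at most $m_1/Z_1$, which is negligible in \eqref{eq:E}. We split $H=H_>+H_<$ as in Appendix~\ref{app:E}.

Let $X$ be the cyclic permutation of $n$ elements. For $g\in S_n$, let $m$, $p$, $q$ be the numbers of cycles of $g$, $g^{-1}X$, $g^{-1}X^{-1}$. Wick's theorem gives
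\[
\mathbb E\tr(H_<-b)^n=\sum_{g\text{ without fixed points}}r^mk_1^{p-n-1}k_2^{q-1}\prod_{\text{cycles }c\text{ of }g}\int_{w\le u}w^{|c|}d\nu .
\]
The triangle inequalities on $S_n$ give $m+p=n+1-2h$ with an integer $h\ge0$, and $p+q\le n+2$ \cite[App.~A]{DMW}. The prefactor is therefore $k_1^{-2h}k_2^{q-1-m}\le r^{-2h}$. The terms with $h=0$ are the planar ones, and each integral is bounded in units of $1/t_*$. So the mean spectrum of $t_*(H_<-b)$ has the same limiting moments as in the planar model. These determine a compactly supported law.

Adding $H_>$ changes the distribution function by at most its relative rank $\delta$, in both models. Letting $U\to\infty$ proves convergence of the mean spectrum.

The $j$th term of $H$ has relative rank at most $1/r$ and normalized trace norm at most $w_j\|\psi_j\|^2/(kr)$. Let $f$ be smooth and compactly supported. By the rank and Lidskii inequalities, removing that term changes $\tr f(t_*H-\eta\Psi(t_*))$ by at most $C_f\min(1,t_*w_j\|\psi_j\|^2/k)/r$. The Efron--Stein inequality then bounds the variance by $O(\Phi(t_*)/r)=O(1/r)$. This gives convergence in probability.

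It remains to check the inputs to Lemma~\ref{lem:E}. Fact (a) and the bound $\|H_>\|_1\le M$ hold in expectation, which suffices by Markov's inequality. The two-sided estimate of $\|H_>\|_1$ is needed only for $\alpha_0\le1$, where $\delta$ tends to a small positive constant.

To obtain it, regard $\psi_j$ as a $k_1\times k_2$ matrix. Then $(\psi_j\psi_j^\dagger)^{T_2}=(\psi_j\otimes1)\,\mathsf F\,(\psi_j\otimes1)^\dagger$, where $\mathsf F$ is the swap on $\mathbb C^{k_2}\otimes\mathbb C^{k_2}$. Place the matrices $\psi_j/\sqrt{k_1}$ with $w_j>u$ side by side to form $V$, so that
\[
H_>=(V\otimes1)\Big(\bigoplus_{w_j>u}w_j\mathsf F\Big)(V\otimes1)^\dagger .
\]
The Gaussian matrix $V$ has $k_1$ rows and at most $\delta k_1$ columns. Its singular values lie in $[1-2\sqrt\delta,1+2\sqrt\delta]$ with probability tending to one \cite{DS}. Hence $\|H_>\|_1=M(1+O(\sqrt\delta))$, and the proof of Lemma~\ref{lem:E} applies.
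\end{proof}

\end{document}
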